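\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathfrak{X}}
\newcommand{\Ru}{\operatorname{Ru}}
\newcommand{\ru}{\operatorname{ru}}
\newcommand{\En}{\operatorname{En}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\begin{document}

\title[Dynamical invariants on helicity level sets]{A short proof that dynamical invariants vary on helicity level sets}
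\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cardona, Chaidez and Torres de Lizaur proved that, on an integral homology sphere, every $C^1$-open set of non-vanishing exact fields of fixed helicity carries a non-constant dynamical invariant. It is the Ruelle invariant if the set contains a non-Anosov field, and the topological entropy otherwise. We give a short proof of this theorem. The Ruelle invariant is changed by twisting a long thin flow box, so the $C^1$-closing lemma, the Kupka--Smale theorem and the density of elliptic orbits are not needed. The entropy is treated without derivative formulas. All perturbations preserve helicity exactly, and zero helicity is not a special case.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected 3-manifold with a volume form $\mu$. A vector field $X$ is \emph{exact} if $\iota_X\mu=d\alpha$ for some one-form $\alpha$, and its \emph{helicity} is then
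\[
\cH(X)=\int_M\alpha\wedge d\alpha .
\]
This number is unchanged when $X$ is transported by a volume-preserving diffeomorphism, which makes it a conserved quantity in ideal hydrodynamics. Arnold and Khesin \cite[Section I.9]{AK} asked how much of a helicity level set a single orbit of this action can fill. Any further continuous invariant that varies on the level set is an obstruction to density. Two natural candidates are the topological entropy and the Ruelle invariant \cite{Ru}, the latter having been compared with helicity by Gambaudo and Ghys \cite{GG}.

\subsection{Main result}
We give a new proof of the main theorem of Cardona, Chaidez and Torres de Lizaur.

\begin{mainthm}[{\cite[Theorem 1]{CCT}}]\label{thm:main}
Suppose that $M$ is an integral homology sphere and $h\in\RR$. Let $\cU$ be a non-empty $C^1$-open subset of the space of non-vanishing exact fields of helicity $h$.
\begin{enumerate}
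\item If some field in $\cU$ is not Anosov, the Ruelle invariant is not constant on $\cU$.
\item If every field in $\cU$ is Anosov, the topological entropy is not constant on $\cU$.
\end{enumerate}
\end{mainthm}

The proof in \cite{CCT} is the only one we know of. For the first item, it adapts to fixed helicity the Kupka--Smale theorem, the $C^1$-closing lemma \cite{PR}, and the theorem of Bessa and Duarte \cite{BeDu} on elliptic orbits, whose proof it also repairs. It then linearizes the flow near an elliptic orbit and computes both invariants on a family of invariant tori. For the second item, it uses formulas for the first and second derivatives of the entropy \cite{KKPW,Po}.

Our starting point is that no invariant region is needed. Insert a twist of the disk into a flow box. Whatever the flow does outside the box, the Ruelle invariant changes by the total rotation of the twist, up to an error bounded by a universal multiple of the area of the cross-section. Hence one fixed, sufficiently strong twist always changes it. This twist becomes $C^1$-small if it can be spread over a long set of times at which the linearized flow is bounded. For a non-Anosov field we produce such times by an elementary argument with $2\times2$ matrices. For the second item, we show that if the entropy were constant under time changes, two non-cohomologous potentials would share an equilibrium state.

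\begin{remark*}
Several ingredients have earlier sources. Plugs, and the formula for their helicity in terms of the Calabi invariant, come from \cite{GG}; see also \cite[Section 4.3]{ES}. The different behavior of the Calabi and Ruelle invariants on twists appears in \cite{GG} and is exploited in \cite{CE,CCT}. Corollary \ref{cor:franks} is a helicity-preserving form of the Franks-type lemma of \cite{CCT}. Lemma \ref{lem:steer} is a finite-time form of Johnson's theorem \cite{Jo}; compare \cite[Appendix C]{ABD}. Cancelling growth by sending an expanded direction to a contracted one, as in Lemma \ref{lem:return}, is the idea of Ma\~n\'e and Bochi \cite{Bo}, carried over to flows by Bessa \cite{Be}. The time changes in Section \ref{sec:entropy} are those of \cite{CCT}, and comparing entropies by Abramov's formula is classical, as in \cite{Ka}. All the lemmas and the corollary just named are proved below. The second theorem of \cite{CCT}, on coadjoint orbits in arbitrary 3-manifolds, is a separate result that we do not treat.
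\end{remark*}

\subsection*{Organization of the paper}
Section \ref{sec:back} recalls the linear Poincar\'e flow and the Ruelle invariant. Section \ref{sec:plugs} constructs the plugs. The two items of Theorem \ref{thm:main} are proved in Sections \ref{sec:Ruelle} and \ref{sec:entropy}. Apart from textbook facts, the results we quote are Theorems \ref{thm:growth}, \ref{thm:abramov} and \ref{thm:BR}.

\section{Background}\label{sec:back}

From now on $M$ is an integral homology sphere, and $\cX(h)$ is the set of smooth non-vanishing exact fields of helicity $h$. Fields of class $C^1$ are covered in Remark \ref{rem:C1}. We fix a Riemannian metric and put $\norm{W}_{C^1}=\max(\sup|W|,\sup\norm{\nabla W})$. Linear maps carry the operator norm, and $J$ is the rotation of $\RR^2$ by $\pi/2$.

\subsection{The linear Poincar\'e flow}
Let $X\in\cX(h)$ have flow $\phi^t$. The form $\omega=\iota_X\mu$ is an area form on the normal bundle $TM/\operatorname{span}(X)\cong X^\perp$, and $D\phi^t$ induces an area-preserving flow on this bundle, the \emph{linear Poincar\'e flow}. Since $H^2(M;\mathbb Z)=0$, the bundle has a frame. We choose one that is \emph{conformal}: $e_1,e_2\in X^\perp$ are orthogonal, have equal length, and satisfy $\omega(e_1,e_2)=1$. The linear Poincar\'e flow is then given by matrices $A_t(p)\in SL(2,\RR)$ with
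\[
\dot A_t(p)=a(\phi^tp)\,A_t(p),\qquad A_0(p)=\operatorname{Id},
\]
for a continuous map $a:M\to\mathfrak{sl}(2,\RR)$. The number $\norm{A_t(p)}=\norm{A_t(p)^{-1}}$ is the same in all conformal frames. We use the following standard characterization of Anosov fields.

\begin{thm}\label{thm:growth}
If there are $c,\varepsilon>0$ such that $\norm{A_m(p)}\ge ce^{\varepsilon m}$ for all $p\in M$ and all integers $m\geq 2$, then $X$ is Anosov.
\end{thm}

Indeed, a continuous $SL(2,\RR)$-cocycle over a homeomorphism of a compact metric space is uniformly hyperbolic when its norm grows uniformly exponentially (\cite[Proposition 2]{Yo}, \cite[Theorem 1.2]{DFLY}). A non-vanishing field on a closed manifold is Anosov when its linear Poincar\'e flow is uniformly hyperbolic \cite[Proposition 1.1]{Do}.

\subsection{The Ruelle invariant}
Given a path $C_t$ in $GL^+(2,\RR)$ starting at the identity and a line $\ell\subset\RR^2$, the \emph{turning} of $\ell$ is the increment of a continuous choice of angle for $C_t\ell$. Distinct lines remain distinct, so
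\begin{equation}\label{eq:turn}
\text{the turnings of any two lines differ by less than }\pi .
\end{equation}

\begin{definition}
Take any positively oriented frame of the normal bundle, not necessarily conformal. Let $\Theta_t(p)$ be the turning of the first frame vector under the linear Poincar\'e flow along $\phi^{[0,t]}(p)$. The \emph{Ruelle density} and the \emph{Ruelle invariant} are
\[
\ru(X)=\lim_{t\to\infty}\frac{\Theta_t}{2\pi t}\in L^1(M,\mu)
\qquad\text{and}\qquad
\Ru(X)=\int_M\ru(X)\,\mu .
\]
\end{definition}

The limit exists by \cite{Ru}. It does not depend on the frame, because $H^1(M;\mathbb Z)=0$ makes any two frames homotopic. The definition in \cite{CCT} uses a rotation quasimorphism, which differs from $\Theta_t/2\pi$ by a bounded amount and so gives the same limit.

\section{Plugs with fixed helicity}\label{sec:plugs}

In this section we describe the one perturbation needed for the Ruelle invariant. Fix $X\in\cX(h)$ and an embedded orbit segment $\gamma(t)=\phi^t(p)$, $t\in[0,T]$. Write $A_t=A_t(p)$, and let $\DD\subset\RR^2$ be an open disk centered at the origin, with coordinates $z=(x,y)$.

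\begin{definition}
A \emph{plug} is a function $H\in C^\infty_c(\DD\times(0,T))$ with $\int H\,dx\,dy\,dt=0$. We denote by $V_t=J\nabla H_t$ its Hamiltonian vector field, and by $g_t$ the isotopy of $\DD$ generated by $V_t$.
\end{definition}

\begin{prop}[Plug insertion]\label{prop:plug}
A plug determines fields $X_r\in\cX(h)$, for small $r>0$, with the following properties.
\begin{enumerate}
\item Any given open neighborhood of $\gamma((0,T))$ contains the support of $X_r-X$ once $r$ is small.
\item $\displaystyle\limsup_{r\to0}\norm{X_r-X}_{C^1}\le\sup_{z,t}\norm{A_t\,DV_t(z)\,A_t^{-1}}$.
\item If $V_t(0)=0$ for all $t$, then $X_r=X$ along $\gamma$, and the linear Poincar\'e flow of $X_r$ along $\gamma$ is $A_t\,Dg_t(0)$.
\end{enumerate}
\end{prop}

\begin{proof}
\textbf{Step 1: Coordinates.} By Darboux's theorem there is a small transverse disk $\sigma$ with $\sigma(0)=p$, $D\sigma(0)=(e_1,e_2)$ and $\sigma^*\omega=dx\wedge dy$. Let $\lambda_t$ be the linear form on $\RR^2$ for which $D\phi^tD\sigma(0)z+\lambda_t(z)X$ is orthogonal to $X$, and set
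\[
\Psi(z,t)=\phi^{\,t+\lambda_t(z)}(\sigma(z)).
\]
Then $\partial_t\Psi(0,t)=X$, while $D_z\Psi(0,t)$ takes values in $X^\perp$ and has matrix $A_t$. As $\gamma$ is embedded, $\Psi$ is a chart near $\{0\}\times[0,T]$. In this chart, with $\rho=1+\dot\lambda_t(z)$,
\[
\omega=dx\wedge dy,\qquad X=\rho^{-1}\partial_t,\qquad \mu=\rho\,dx\wedge dy\wedge dt .
\]

\textbf{Step 2: The field.} Put $H^r(z,t)=r^2H(z/r,t)$ and $\beta=-H^r\,dt$, extended by zero. Define $X_r$ by $\iota_{X_r}\mu=\omega+d\beta$. It is exact, and in the chart
\begin{equation}\label{eq:Xr}
X_r=\rho^{-1}\big(\partial_t+rV_t(z/r)\big).
\end{equation}
So $X_r$ has no zeros, and (1) and (3) follow from this formula. Since $\beta\wedge d\beta=0$, Stokes' theorem gives
\[
\cH(X_r)-\cH(X)=2\int_M\beta\wedge\omega=-2r^4\int H\,dx\,dy\,dt=0 .
\]

\textbf{Step 3: The estimate.} The chart does not depend on $r$, and $\rho=1+O(r)$ on the support of $W=X_r-X=\rho^{-1}rV_t(z/r)$. Both $W$ and $\partial_tW$ are $O(r)$. Hence the matrix of $\nabla W$ in the chart is $\diag(DV_t(z/r),0)+O(r)$. Up to $O(r)$, the metric at $(z,t)$ is the one at $(0,t)$. There $\partial_t$ is orthogonal to the disk, and the norm of a vector $u$ tangent to the disk is proportional to $|A_tu|$. This proves (2).
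\end{proof}

\begin{cor}[Franks-type lemma]\label{cor:franks}
There is a universal constant $C_0$ with the following property. Let $b:(0,T)\to\mathfrak{sl}(2,\RR)$ be smooth and compactly supported, with $\norm{b_t}\le\varepsilon$. Then some $Y\in\cX(h)$ with $\norm{Y-X}_{C^1}\le C_0\varepsilon$ agrees with $X$ along $\gamma$ and outside a prescribed neighborhood of $\gamma((0,T))$, and its linear Poincar\'e flow along $\gamma$ solves
\[
\dot B_t=\big(a(\gamma(t))+b_t\big)B_t .
\]
\end{cor}

\begin{proof}
Fix a radial function $\chi\in C_c^\infty(\RR^2)$, equal to $1$ near the origin, with $\int\chi(z)|z|^2\,dx\,dy=0$. By symmetry, $\int\chi q=0$ for every quadratic form $q$. Let $q_t$ be the quadratic form with $J\nabla q_t(z)=b_tz$. Then $H_t=(\chi q_t)\circ A_t$ is a plug on a sufficiently large disk, and
\[
A_t\,DV_t(z)\,A_t^{-1}=J\,\nabla^2(\chi q_t)(A_tz).
\]
The right-hand side is bounded by a universal multiple of $\varepsilon$, and equals $b_t$ at $z=0$. Thus $B_t=A_tDg_t(0)$ solves the stated equation, and we take $Y=X_r$ with $r$ small.
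\end{proof}

\section{The Ruelle invariant of non-Anosov fields}\label{sec:Ruelle}

In this section we prove the first item of Theorem \ref{thm:main}. We estimate the effect of a plug on the Ruelle invariant, and then find orbit segments along which a strong twist is $C^1$-small.

\subsection{The Ruelle invariant of a plug}
We keep the notation of Section \ref{sec:plugs}. Choose a line $\ell(z)$ depending measurably on $z\in\DD$, and let $\Theta^H(z)$ be its turning along the path $Dg_t(z)$, $t\in[0,T]$.

\begin{lemma}\label{lem:Ruelle}
The fields $X_r$ constructed in Proposition \ref{prop:plug} satisfy
\[
\Big|\frac{2\pi}{r^2}\big(\Ru(X_r)-\Ru(X)\big)-\int_\DD\Theta^H\,dx\,dy\Big|\le3\pi\area(\DD).
\]
\end{lemma}

\begin{proof}
Let $Q=\Psi(r\overline\DD\times[0,T])$ be the flow box and $\Sigma=\Psi(r\overline\DD\times\{T\})$ its exit disk. Since $Q$ has a ball neighborhood, the pair $(\partial_x,\partial_y)$ on $Q$ extends to a pair of vector fields on $M$ that frames the normal bundle of $X$. By \eqref{eq:Xr} it also frames that of $X_r$. We measure all angles in this frame.

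The orbits that avoid $Q$ are the same for $X$ and $X_r$, and the two Ruelle densities agree on them. Let $S$ be the complement of their union. It is invariant under both flows.

\medskip
\textbf{Step 1: Resetting the line at $\Sigma$.} Let $Y$ be either $X$ or $X_r$. By Poincar\'e recurrence, the past $Y$-orbit of almost every $q\in S$ crosses $\Sigma$. Let $L_Y(q)$ be the line obtained by transporting $\partial_x$ from the most recent crossing. Let $\kappa_Y(q)$ be the angular velocity of this line under the linear Poincar\'e flow. It is a bounded measurable function on $S$.

Write $n_t(q)$ for the number of crossings of $\Sigma$ by $\phi_Y^{[0,t]}(q)$. Applying \eqref{eq:turn} between consecutive crossings gives
\[
\Big|\Theta_t(q)-\int_0^t\kappa_Y(\phi^s_Yq)\,ds\Big|\le\pi\,(n_t(q)+1).
\]
The flux of $Y$ through $\Sigma$ is $r^2\area(\DD)$, so $\int_Sn_t\,\mu=t\,r^2\area(\DD)$. Integrate the inequality over $S$, use the invariance of $\mu$, divide by $t$ and let $t\to\infty$. We obtain
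\begin{equation}\label{eq:reset}
\Big|2\pi\int_S\ru(Y)\,\mu-\int_S\kappa_Y\,\mu\Big|\le\pi r^2\area(\DD).
\end{equation}

\textbf{Step 2: Comparison.} Going backwards from a point outside $Q$, the two flows coincide until they reach $Q$, and they reach it at $\Sigma$. Hence $\kappa_X=\kappa_{X_r}$ on $S\setminus Q$. On $Q$ we have $\kappa_X=0$.

On $Q$ the volume $\mu$ is the product of the flux $dx\wedge dy$ and the flow time of $X_r$. So $\int_Q\kappa_{X_r}\mu$ is the integral, over the entry points $(rz,0)$, of the turning of $L_{X_r}$ during one passage through $Q$. By \eqref{eq:Xr} this passage acts on lines by $Dg_t(z)$, so the turning is within $\pi$ of $\Theta^H(z)$. Therefore
\[
\Big|\int_S(\kappa_{X_r}-\kappa_X)\,\mu-r^2\int_\DD\Theta^H\,dx\,dy\Big|\le\pi r^2\area(\DD).
\]
Combining this with \eqref{eq:reset} for the two fields proves the lemma.
\end{proof}

\subsection{Steering the linearized flow}
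Along the orbit of a point $p$, consider the equation
\begin{equation}\label{eq:control}
\dot v=\big(a(\phi^tp)+\theta J\big)v,\qquad |\theta|\le\varepsilon .
\end{equation}

\begin{definition}
The point $p$ is \emph{$(\varepsilon,m)$-steerable} if, for every line, the turning over $[0,m]$ with $\theta=\varepsilon$ exceeds the turning with $\theta=-\varepsilon$ by more than $\pi$.
\end{definition}

Such points form an open set. At such a point, the intermediate value theorem shows that any line can be sent to any other in time $m$, using a constant $\theta\in[-\varepsilon,\varepsilon]$.

\begin{lemma}\label{lem:steer}
If $X$ is not Anosov, then for every $\varepsilon>0$ it has an $(\varepsilon,m)$-steerable point for some $m$.
\end{lemma}

\begin{proof}
Suppose that there is none. Fix $p$ and an integer $m\ge2$, and take a unit vector spanning a line for which the condition fails. Let $v_-,v,v_+$ be the solutions of \eqref{eq:control} with this initial vector and $\theta=-\varepsilon,0,\varepsilon$. Let $\vartheta_-,\vartheta,\vartheta_+$ be their angles, equal at $t=0$, and put $\delta_+=\vartheta_+-\vartheta$ and $\delta_-=\vartheta-\vartheta_-$.

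When two of these angles agree modulo $\pi$, their velocities differ by the difference of the values of $\theta$. So $\delta_+$, $\delta_-$ and $\delta_++\delta_-$ can cross multiples of $\pi$ only upwards. Since $\delta_++\delta_-\le\pi$ at time $m$, we get
\[
\delta_\pm>0\qquad\text{and}\qquad\delta_++\delta_-\le\pi\qquad\text{on }(0,m].
\]
Let $w$ be a second solution for $\theta=0$, with $\det(v,w)=1$. On $(0,m]$, the line of $v_\pm$ is spanned by a unique vector $y_\pm=w+c_\pm v$. As $\det(v,y_\pm)=1$, we have $|v||y_\pm|\sin\delta_\pm=1$, and
\[
F:=c_+-c_-=\det(y_+,y_-)=\frac{\sin(\delta_++\delta_-)}{|v|^2\sin\delta_+\sin\delta_-}\ \ge\ 0 .
\]
By compactness, $\delta_\pm(1)$ and $|v(1)|$ have positive lower bounds independent of $p$ and of the initial vector. Hence $F(1)\le C$, with $C$ independent of $p$ and $m$.

The vector $\dot y_\pm-(a\pm\varepsilon J)y_\pm=\dot c_\pm v\mp\varepsilon Jy_\pm$ is parallel to $y_\pm$. Taking its determinant with $y_\pm$ gives $\dot c_\pm=\mp\varepsilon|y_\pm|^2$, so
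\[
-\dot F=\varepsilon\big(|y_+|^2+|y_-|^2\big)\ \ge\ 2\varepsilon\max\big(F,\,|v|^{-2}\big).
\]
Using the first bound on $[1,m-1]$ and the second on $[m-1,m]$, we find
\[
2\varepsilon\int_{m-1}^m|v|^{-2}\,dt\ \le\ F(m-1)\ \le\ Ce^{-2\varepsilon(m-2)} .
\]
Since $a$ is bounded, this gives $\norm{A_m(p)}\ge|v(m)|\ge ce^{\varepsilon m}$, with $c>0$ independent of $p$ and $m$. By Theorem \ref{thm:growth}, $X$ is Anosov.
\end{proof}

\begin{lemma}\label{lem:return}
Suppose that $\phi^t(p)$ is $(\varepsilon,m)$-steerable for arbitrarily large $t$. Then there are a constant $K$ and a piecewise constant $\theta:[0,\infty)\to[-\varepsilon,\varepsilon]$ such that the fundamental solution $B_t$ of \eqref{eq:control} satisfies $\norm{B_t}<K$ on a set of times of infinite measure.
\end{lemma}

\begin{proof}
If $A_t(p)$ is bounded for $t\geq0$, take $\theta=0$. Otherwise, let $K_0=e^{m(\max\norm a+\varepsilon)}$. We construct $\theta$ inductively, together with times $t_0=0$ and $t_{j+1}\ge t_j+m$ such that $\norm{B_{t_j}}\le K_0$. This suffices, since then $\norm{B_t}\le K_0^2$ on each $[t_j,t_j+m]$.

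Suppose that $\theta$ is defined up to $t_j$. Let $\theta=0$ until a time $n>t_j$ at which $\phi^n(p)$ is steerable, and put $\Lambda=\norm{B_n}$. The function $s\mapsto\norm{A_s(\phi^{n+m}p)}$ starts at $1$ and is unbounded, so it equals $\Lambda$ at some $s\ge0$. Write
\[
B_n=R_1\diag(\Lambda,\Lambda^{-1})R_2,\qquad A_s(\phi^{n+m}p)=R_3\diag(\Lambda^{-1},\Lambda)R_4,
\]
where the $R_i$ are rotations. By steerability, there is a constant $\theta$ on $[n,n+m]$ whose transition matrix $E$ makes $R_4ER_1$ upper triangular. Let $\theta=0$ from $n+m$ to $t_{j+1}=n+m+s$. Then
\[
R_4ER_1=\begin{pmatrix}u_1&u_2\\0&u_3\end{pmatrix}
\qquad\text{gives}\qquad
B_{t_{j+1}}=R_3\begin{pmatrix}u_1&\Lambda^{-2}u_2\\0&u_3\end{pmatrix}R_2 .
\]
The last triangular matrix is a convex combination of $R_4ER_1$ and its diagonal part. Hence $\norm{B_{t_{j+1}}}\le\norm E\le K_0$.
\end{proof}

We now realize these bounds by vector fields. Closed orbits need a separate word, since a plug requires an embedded segment.

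\begin{prop}\label{prop:segments}
Let $X\in\cX(h)$ have an $(\varepsilon,m)$-steerable point. There is a constant $K$ such that, for every $N$, some $Y\in\cX(h)$ with $\norm{Y-X}_{C^1}\le C_0\varepsilon$ has an embedded orbit segment whose linear Poincar\'e flow has norm less than $K$ on a set of times of measure greater than $N$.
\end{prop}

\begin{proof}
\textbf{Case 1: All closed orbits are hyperbolic.} There are then finitely many closed orbits below any given period, so their union has measure zero. The steerable points form a non-empty open set, and by Poincar\'e recurrence some non-periodic point $p$ visits it at arbitrarily large times. Take $\theta$ and $K$ from Lemma \ref{lem:return}, and choose $T$ so that $\{t\in(0,T):\norm{B_t}<K\}$ has measure greater than $N$. This remains true when $\theta$ is replaced by a close $L^1$-approximation in $C_c^\infty((0,T))$ bounded by $\varepsilon$. Apply Corollary \ref{cor:franks} with $b_t=\theta(t)J$.

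\medskip
\textbf{Case 2: Some closed orbit is not hyperbolic.} Its linearized return map $\Pi$ at a point $p$ has $|\operatorname{tr}\Pi|\le2$. So there are arbitrarily small $\xi\in\mathfrak{sl}(2,\RR)$ for which $\Pi e^\xi$ is conjugate to an irrational rotation. Apply Corollary \ref{cor:franks} on a short arc starting at $p$, with support away from the rest of the orbit, taking $b_t=f(t)A_t\xi A_t^{-1}$ for a bump function $f$ of integral one. For small $\xi$ we get a field $Y$ within $C_0\varepsilon$ of $X$, with the same closed orbit and with linearized return map $\Pi e^\xi$.

The linear Poincar\'e flow of $Y$ at $p$ has norm less than some $K$ for all $t\geq0$. Moreover, $p$ is an isolated fixed point of every iterate of the local return map. Thus any point $p'\ne p$ of the local section that is close enough to $p$ starts an embedded segment of duration $N+1$, along which the same bound holds.
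\end{proof}

\subsection{Proof of the first item of Theorem \ref{thm:main}}
Let $X\in\cU$ be non-Anosov. Choose $\varepsilon>0$ so that $\cU$ contains every field of $\cX(h)$ within $(C_0+1)\varepsilon$ of $X$. By Lemma \ref{lem:steer}, $X$ has an $(\varepsilon,m)$-steerable point. Let $K$ be given by Proposition \ref{prop:segments}.

\medskip
\textbf{Step 1: The twist.} Let $\DD$ be the unit disk. Fix a smooth function $k:\RR\to\RR$ that vanishes near $[\frac12,\infty)$ and satisfies
\[
k(0)=-1\qquad\text{and}\qquad\int_0^{1/2}k(u)\,du=0 .
\]
Let $C_1$ bound the Hessian of $k(|z|^2/2)$, and choose $N>5C_1K^2/\varepsilon$. Take the field $Y\in\cU$ and the segment that Proposition \ref{prop:segments} provides for this $N$. Write $A_t$, $t\in[0,T]$, for the linear Poincar\'e flow of $Y$ along it.

The open set $\{t\in(0,T):\norm{A_t}<K\}$ has measure greater than $N$. So it contains the support of a smooth function $c$ with $0\le c\le5/N$ and $\int c=5$. Insert into $Y$ the plug
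\[
H(z,t)=c(t)\,k(|z|^2/2).
\]
We have $\norm{A_tDV_tA_t^{-1}}\le5C_1K^2/N<\varepsilon$. By Proposition \ref{prop:plug}, the resulting field $Y_r$ lies in $\cU$ for small $r$.

\medskip
\textbf{Step 2: Its Ruelle invariant.} The isotopy $g_t$ rotates the circle through $z$ rigidly, by the total angle $5k'(|z|^2/2)$. Taking $\ell(z)$ tangent to this circle, we get
\[
\int_\DD\Theta^H\,dx\,dy=10\pi\int_0^{1/2}k'(u)\,du=10\pi .
\]
Lemma \ref{lem:Ruelle} now gives
\[
\frac{2\pi}{r^2}\big(\Ru(Y_r)-\Ru(Y)\big)\ \ge\ 10\pi-3\pi^2\ >\ 0 .
\]
Both $Y$ and $Y_r$ lie in $\cU$, so $\Ru$ is not constant on $\cU$. \qed

\section{The entropy of Anosov fields}\label{sec:entropy}

In this section we prove the second item of Theorem \ref{thm:main}, using two classical results.

\subsection{Entropy and equilibrium states}
Write $\En(X)$ for the topological entropy of $X$, and $\En(X,\nu)$ for the entropy of an invariant probability measure $\nu$. The variational principle says that $\En(X)=\sup_\nu\En(X,\nu)$. An \emph{equilibrium state} of a function $F$ is an invariant probability measure that maximizes $\En(X,\nu)+\int F\,d\nu$.

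\begin{thm}[Abramov \cite{Ab}]\label{thm:abramov}
Let $\rho$ be a smooth positive function and $\nu$ an invariant probability measure of $X$. Then $\rho\nu/\int\rho\,d\nu$ is invariant under $X/\rho$, and its entropy is $\En(X,\nu)/\int\rho\,d\nu$.
\end{thm}

\begin{thm}[{Bowen--Ruelle \cite{BR}; see \cite[Theorem 3.6]{BCLS}}]\label{thm:BR}
For a transitive Anosov flow, every H\"older function has a unique equilibrium state. If two H\"older functions have the same equilibrium state, their difference is cohomologous to a constant. In particular, this difference has the same integral against all invariant probability measures.
\end{thm}

We also recall that a volume-preserving Anosov flow on $M$ is transitive, has closed orbits, and has positive entropy \cite{FH}.

\subsection{Proof of the second item of Theorem \ref{thm:main}}
Fix $X\in\cU$ and a closed orbit $\gamma$ of $X$. Choose a smooth function $f$ with
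\[
\int_Mf\mu=0\qquad\text{and}\qquad f|_\gamma=1,
\]
and put $\rho_s=1+sf$ for small $|s|$.

\medskip
\textbf{Step 1: Time changes.} The volume forms $\rho_s\mu$ all have the same total volume. Moser's argument gives a smooth family of diffeomorphisms $\psi_s$ with $\psi_0=\operatorname{Id}$ and $\psi_s^*(\rho_s\mu)=\mu$. The fields $X_s=\psi_s^*(X/\rho_s)$ satisfy $\iota_{X_s}\mu=\psi_s^*(\iota_X\mu)$. They therefore have helicity $h$, and they lie in $\cU$ for small $|s|$. Also $\En(X_s)=\En(X/\rho_s)$.

\medskip
\textbf{Step 2: Conclusion.} Suppose that the entropy takes a constant value $\eta>0$ on $\cU$. By Theorem \ref{thm:abramov} and the variational principle, every invariant probability measure $\nu$ of $X$ satisfies
\begin{equation}\label{eq:pressure}
\En(X,\nu)-\eta\int\rho_s\,d\nu\le0\qquad\text{for all small }|s| .
\end{equation}
Let $\nu_0$ be the equilibrium state of the zero function, so that $\En(X,\nu_0)=\eta$. For $\nu=\nu_0$, the left-hand side of \eqref{eq:pressure} is $-\eta s\int f\,d\nu_0$. As $s$ takes both signs, it must vanish. So $\nu_0$ is also the equilibrium state of $-\eta\rho_s$.

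Taking $s\ne0$ in Theorem \ref{thm:BR}, we see that $f$ has the same integral against all invariant probability measures. But its average is $0$ for the volume and $1$ along $\gamma$. This contradiction finishes the proof. \qed

\begin{remark}\label{rem:C1}
Theorem \ref{thm:main} also holds when $\cU$ is open among fields of class $C^1$. First, $\cX(h)$ is dense in the corresponding level set. To see this, approximate $\omega=\iota_X\mu$ in $C^1$ by smooth exact forms $\omega_n$, and fix a smooth one-form $\beta$ with $\int\beta\wedge\omega\ne0$. The helicity of $\omega_n+s\,d\beta$ is a polynomial in $s$ of degree at most two. Its constant term tends to $h$ and its linear coefficient tends to $2\int\beta\wedge\omega$, so it equals $h$ at some $s_n\to0$. This reduces the second item to the smooth case.

For the first item, Lemma \ref{lem:steer} holds for $C^1$ fields, since it uses only the continuity of $a$. Conformal frames can be chosen so that $a$ depends continuously on $X$ in the $C^1$-topology. Hence the smooth fields close to $X$ still have an $(\varepsilon,m)$-steerable point, and the rest of the proof uses nothing else about $X$.
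\end{remark}

\end{document}
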